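# How Small Can a Speck of Chaos Be?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies indicate that a longitudinal field on a single site makes the transverse-field Ising chain chaotic, and that the required amplitude $d$ decreases with the length $L$. We prove that, for the eigenstates, the threshold lies below every power of $1/L$. For $d=L^{-\nu}$ with any $\nu>0$, almost all clean eigenstates acquire a Breit–Wigner line shape and a vanishing inverse participation ratio. For any $\nu>1/2$, the fermionic occupation numbers relax according to an explicit law and thermalize in almost every eigenstate. The non-Gaussianity of the eigenstates then changes from zero to the maximal value $L\ln2-o(L)$. The proofs cover every noncritical transverse field and use no disorder, random-matrix assumption, or separation of symmetry sectors.

## I. Introduction

By the onset of chaos we mean here a change in the eigenstates. They spread over many states of the integrable system, and they stop retaining the values of its integrals of motion [1,2]. We make no claims about level statistics.

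A single defect is known from numerics to produce this change in the XXZ chain [3,4]. Santos, Pérez-Bernal, and Torres-Herrera [5] found signatures of chaos also in single-defect Ising and Lai-Sutherland chains, at amplitudes that decrease with $L$. Their fit for the XXZ chain suggests an exponentially small threshold, but they could not exclude that the decrease eventually stops. Pandey et al. [6] found exponential scaling with the adiabatic gauge potential. Bulchandani, Huse, and Gopalakrishnan [7] argued that the threshold is polynomial for perturbations of short range in Fock space and exponential for those of long range. Sierant, Stornati, and Turkeshi [8] observed nearly maximal fermionic non-Gaussianity in an impurity model at fixed coupling. These findings rest on small systems or on heuristic arguments.

What can be proved? Existing proofs of nonintegrability [9] exclude local conserved quantities, but give no information on eigenstates or on the threshold. The classic rigorous weak-coupling limits [10] use an infinite reservoir or a random potential. Our chain is finite and deterministic. For $d=L^{-\nu}$, the relevant time $d^{-2}$ can be so long that every quasiparticle crosses the defect an arbitrarily large power of $L$ times.

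We control these times for the Ising model of Ref. [5] and study three indicators: the survival probability, the eigenstate thermalization hypothesis (ETH) for the integrals of motion, and the distance to free-fermion states. To our knowledge, this is the first proof that rules out a power-law threshold in this model. The main new ingredient is a bound that excludes recurrences in multi-time correlations of the defect up to any polynomial time. We combine it with van der Corput's estimates [11] and a subdivision argument from rough-path theory [12].

## II. Model

The Hamiltonian is

$$H=H_0+dZ,\qquad H_0=g\sum_{j=1}^{L}\sigma_j^x-\sum_{j=1}^{L-1}\sigma_j^z\sigma_{j+1}^z,\qquad Z=\sigma^z_{j_0},\tag{1}$$

with $j_0=\lfloor L/2\rfloor$ and fixed $g>0$, $g\ne1$. Up to units and a factor of 2 in $d$, this is Eq. (2) of Ref. [5], where $g=1.68$. We omit the edge impurities that were added there to remove symmetries.

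We use the standard fermionic solution of $H_0$ [13]. Let $\gamma_{2j-1}$ and $\gamma_{2j}$ be $\sigma_j^z$ and $\sigma_j^y$ multiplied by $\prod_{i<j}\sigma_i^x$, and put $\gamma(f)=\sum_j(f_{2j-1}\gamma_{2j-1}-if_{2j}\gamma_{2j})$. Then $[H_0,\gamma(f)]=\gamma(hf)$, where $h$ is the real symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $2g,2,2g,\dots,2g$.

The eigenvectors $\varphi_m$ and $\varphi_m^-$ of $h$ have energies $\pm\varepsilon_m$, with $\varepsilon_m=\varepsilon(k_m)$, $\varepsilon(k)=2|g+e^{ik}|$, and $k_m\simeq\pi m/L$. For $g<1$, the last mode is instead an edge mode. With $c_m^\dagger=\gamma(\varphi_m)/\sqrt2$, the integrals of motion are

$$Q_m=2c_m^\dagger c_m-1 .$$

Their joint eigenstates are the Fock states $|n\rangle$, with energies $E_n^0$. A mode is a *bulk* mode if $\eta\le m/L\le1-\eta$, for an arbitrary fixed $\eta>0$. For bulk $m$ and any $m'$,

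$$|\varepsilon_m-\varepsilon_{m'}|\ge c|m-m'|/L .\tag{2}$$

The defect is local in the spins, but it is a string of fermions. With $Z(t)=e^{iH_0t}Ze^{-iH_0t}$,

$$Z(t)\gamma(f)Z(t)=\gamma(R(t)f),\qquad R(t)=e^{iht}Re^{-iht},\tag{3}$$

where $R$ is diagonal, equal to $+1$ on the components $b<2j_0$ and to $-1$ on the others.

We write $\tau=2^{-L}\mathrm{Tr}$ and $\|O\|_p=\tau(|O|^p)^{1/p}$. The states $|\alpha\rangle$ form any orthonormal eigenbasis of $H$, and a bar denotes the average over all $2^L$ values of $n$ or $\alpha$. Limits are taken along any sequence with

$$L\to\infty,\qquad d\to0,\qquad |d|\ge L^{-A},\tag{4}$$

where $A$ is fixed and arbitrarily large. All times are bounded by a fixed power of $L$. The positive constants $c,C,\delta$ may depend on this power, on $g$ and $\eta$, and on the number of factors in a product. They never depend on $L$ or $d$.

## III. Correlations of the defect

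Let $G(s)=\lim_{L\to\infty}\tau(Z(s)Z)$, which is real and even. The golden-rule constant

$$\rho=\int_{-\infty}^{\infty}G(s)\,ds$$

is strictly positive (Appendix D).

A *word* is a product, in any order, of a fixed number of operators $Z(t_i)$ and bulk $Q_m$. The next two lemmas are proved in Appendices A and B.

**Lemma 1.** *If one of the times in a word $W$ is at distance at least $u$ from all the others, then $|\tau(W)|\le Ce^{-cu^\delta}$.*

**Lemma 2.** *Suppose that the times in $W$ form pairs $(t_i+s_i,t_i)$, with $s_i$ fixed and $|t_i-t_{i'}|\to\infty$ for $i\ne i'$. Suppose also that the pairs do not cross in the order of the product. Let $W_0$ be the word with all $s_i=0$. Then*
$$\tau(W)-\tau(W_0)\prod_iG(s_i)\to0 .$$

Consider $n$ times in an interval of length $T\ge1$. If each has a neighbor within distance $u\ge1$, they form at most $n/2$ clusters. Such configurations have volume at most $CT^{n/2}u^n$. Summing Lemma 1 over dyadic values of $u$ gives

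$$\int|\tau(W)|\,dt_1\cdots dt_n\le CT^{n/2}.\tag{5}$$

For $T<1$ this bound is trivial.

The same count determines the limit of such integrals after division by $T^{n/2}$, as $T\to\infty$. Configurations with a time isolated by more than $u$ contribute an amount that vanishes as $u\to\infty$, uniformly in $T$. At fixed $u$, configurations with fewer than $n/2$ clusters have negligible volume. Hence only widely separated pairs contribute, and Lemma 2 evaluates the noncrossing ones by dominated convergence. We call this the *pairing rule*.

## IV. Survival probability

**Theorem 1.** *Assume (4). For every $\kappa>0$, at time $t=\kappa/d^2$,*

$$\overline{\Big|\langle n|e^{-i(H-E_n^0)t}|n\rangle-e^{-\rho\kappa/2}\Big|^2}\to0 .\tag{6}$$

*Moreover, the mean inverse participation ratio vanishes:*

$$\overline{\sum_\alpha|\langle\alpha|n\rangle|^4}\to0.\tag{7}$$

Thus the energy distribution of almost every Fock state is a Lorentzian of full width $\rho d^2$. Since the sequence in (4) is arbitrary, fixed weak defects are covered as well. For every $\epsilon>0$ and $A$, there is $d_0>0$ such that the left side of (7) is below $\epsilon$ for all large $L$ and all $L^{-A}\le|d|\le d_0$.

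To prove the theorem, let $U=e^{iH_0t}e^{-iHt}$ be the propagator generated by $dZ(s)$, and let $U_I$ be its analogue over an interval $I$. The second-order approximation of $U_I$ is

$$M_I=1+X_I+X_I',\qquad X_I=-id\int_I Z(s)\,ds,\qquad X'_I=-d^2\!\!\iint_{s>s';\ s,s'\in I}\!\! Z(s)Z(s')\,ds\,ds' .$$

Appendix C shows that, for $\lambda=d^2|I|\le1$,

$$\|U_I-M_I\|_2\le C\lambda^{3/2},\qquad \|U_I-1\|_2\le C\lambda^{1/2}.\tag{8}$$

Divide $[0,t]$ into $N\ge\kappa$ equal blocks, so that $\lambda=\kappa/N$, and put $Y=M_N\cdots M_1$. We take the limit (4) at fixed $N$, and afterwards let $N\to\infty$.

**Traces of $Y$.** Let $F$ be the identity or a product of a fixed number of bulk $Q_m$. We apply the pairing rule to $\tau(FY^\dagger FY)$. Pairs that straddle a block boundary have negligible volume. Time ordering leaves two kinds of pairs:

- A pair of adjacent factors within $Y$ or within $Y^\dagger$ has weight $-\rho\lambda/2$.
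- A *rung*, with one factor in $Y$ and one in $Y^\dagger$, has weight $\rho\lambda$. Two rungs in the same block have weight $(\rho\lambda)^2/2$.

Rungs are nested, so no pairs cross. Therefore

$$\tau(FY^\dagger FY)=\sum_rw_r\big\langle\tau(F\Omega_r^\dagger F\Omega_r)\big\rangle+o(1),\qquad \Omega_r=Z(t_r)\cdots Z(t_1).\tag{9}$$

The brackets denote the average over the rung times, which are ordered and uniformly distributed in their blocks. The weights $w_r\ge0$ are generated by

$$w(z)=\sum_rw_rz^r=\Big[(1-\rho\lambda/2)^2+\rho\lambda z+(\rho\lambda z)^2/2\Big]^N .\tag{10}$$

As $N\to\infty$, $w(z)\to e^{\rho\kappa(z-1)}$ uniformly on $[-1,1]$.

**Comparison with $U$.** For $F=1$, Eq. (9) gives $\|Y\|_2^2\to(1+3\rho^2\lambda^2/4)^N$. The same formula, with a smaller exponent, holds for the partial products. Now use

$$Y-U=\sum_iM_N\cdots M_{i+1}(M_i-U_i)U_{i-1}\cdots U_1 .$$

The Cauchy–Schwarz inequality, unitarity, and (8) give $\limsup\|Y-U\|_1\le C_\kappa N^{-1/2}$. Since $\|Y-U\|_2^2\le\|Y\|_2^2-1+2\|Y-U\|_1$, we obtain

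$$\lim_{N\to\infty}\limsup_{L\to\infty}\|Y-U\|_2=0 .\tag{11}$$

**Proof of Theorem 1.** The pairing rule gives $\tau(Y)\to(1-\rho\lambda/2)^N$, so $\tau(U)\to e^{-\rho\kappa/2}$.

Let $U^{(l)}=e^{2ilH_0t}Ue^{-2ilH_0t}$ for $l=1,\dots,K$. These propagators belong to disjoint time intervals, so no rungs connect them. Hence $\tau(U^{(l)\dagger}U^{(l')})\to e^{-\rho\kappa}$ for $l\neq l'$. They all have the same diagonal elements in the Fock basis, so

$$\overline{|\langle n|U|n\rangle|^2}\le\Big\|\frac1K\sum_lU^{(l)}\Big\|_2^2\le e^{-\rho\kappa}+\frac1K+o(1).$$

Since $K$ is arbitrary and $\overline{\langle n|U|n\rangle}=\tau(U)$, Eq. (6) follows.

Let $P_n(t)=|\langle n|e^{-iHt}|n\rangle|^2$ and $p_\alpha=|\langle\alpha|n\rangle|^2$. Then

$$\frac1{K^2}\sum_{l,l'}P_n\big((l-l')t\big)=\sum_{\alpha,\alpha'}p_\alpha p_{\alpha'}\Big|\frac1K\sum_le^{il(E_\alpha-E_{\alpha'})t}\Big|^2\ge\sum_\alpha p_\alpha^2 .$$

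By (6), the average of the left side is at most $1/K+e^{-\rho\kappa}+o(1)$. Letting $K,\kappa\to\infty$ proves (7). ∎

## V. Eigenstate thermalization hypothesis

Spreading in Fock space does not by itself imply that the integrals of motion are lost. We therefore examine them directly. At $d=0$ they take the values $\pm1$, whereas their infinite-temperature value is zero.

**Theorem 2.** *Assume (4) and $d^2L\to0$. For every bulk mode $m$, at time $t=\kappa/d^2$,*

$$\tau\big(Q_m\,e^{iHt}Q_me^{-iHt}\big)\to\frac{1-e^{-2\rho\kappa}}{2\rho\kappa}.\tag{12}$$

*For any nonempty set $S$ of bulk modes of bounded size, $Q_S=\prod_{m\in S}Q_m$ satisfies*

$$\overline{\langle\alpha|Q_S|\alpha\rangle^2}\to0 .\tag{13}$$

*Both limits are uniform in the choice of modes.*

Any fixed number of bulk occupation numbers are thus asymptotically independent fair bits in almost every eigenstate.

**Proof.** Since $e^{iHt}Q_Se^{-iHt}=U^\dagger Q_SU$, we can use (9) and (11).

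Let $O=R(t_r)\cdots R(t_1)$. By (3) and Wick's theorem, $\tau(Q_S\Omega_r^\dagger Q_S\Omega_r)$ is the determinant of $O$ compressed to the span of the $\varphi_m,\varphi_m^-$ with $m\in S$.

By Eq. (A3) below, each $R(t_l)$ sends $\varphi_m$ to $\varphi_{m+x}$ with amplitude $r_xe^{it_l(\varepsilon_{m+x}-\varepsilon_m)}$, and asymptotically does not couple it to negative energies. Here

$$p(x)=r_x^2=\frac{4}{\pi^2x^2}\quad(x\text{ odd}),\qquad p(x)=0\quad(x\text{ even}).$$

Thus $\langle\varphi_{m'},O\varphi_m\rangle$ is, to arbitrary accuracy, a finite sum over paths in mode space.

Consider the interference between two paths that first differ at step $l$. By (2), it oscillates in $t_l$ with frequency at least $c/L$. Its average over the rung times is therefore $O(d^2L)$, which vanishes. Only the diagonal terms remain:

$$\big\langle|\langle\varphi_{m'},O\varphi_m\rangle|^2\big\rangle=p^{*r}(m'-m)+o(1),$$

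where $p^{*r}$ is the $r$-fold convolution of $p$. The Fourier transform of $p$ is $\hat p(\theta)=1-2|\theta|/\pi$ on $[-\pi,\pi]$.

For $S=\{m\}$, the determinant is $|\langle\varphi_m,O\varphi_m\rangle|^2+o(1)$. Hence (9) converges to $\frac1{2\pi}\int w(\hat p(\theta))\,d\theta$. As $N\to\infty$, this becomes $\frac1\pi\int_0^\pi e^{-2\rho\kappa\theta/\pi}d\theta$, which is (12).

For general $S$, fix $m\in S$ and apply Hadamard's inequality. The two columns that belong to $m$ have equal norms, and the others have norms at most one. The determinant is therefore bounded in modulus by $\sum_{m'\in S}|\langle\varphi_{m'},O\varphi_m\rangle|^2+o(1)$. Since $\sum_rw_rp^{*r}(x)\le\frac1{2\pi}\int|w(\hat p)|\,d\theta$ for every $x$,

$$\limsup\big|\tau(Q_Se^{iHt}Q_Se^{-iHt})\big|\le\frac{|S|}{2\rho\kappa}.$$

Finally, time averaging preserves the diagonal elements in the eigenbasis, as in Mazur's argument [14]. Thus

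$$\overline{\langle\alpha|Q_S|\alpha\rangle^2}\le\Big\|\frac1K\sum_{l=1}^Ke^{ilHt}Q_Se^{-ilHt}\Big\|_2^2\le\frac1K+\frac{|S|}{2\rho\kappa}+o(1).$$

Letting $K,\kappa\to\infty$ proves (13). Uniformity holds because the modes may depend arbitrarily on $L$. ∎

The decay in (12) is algebraic because the occupations perform a random walk in mode space with jump probabilities proportional to $x^{-2}$.

## VI. Non-Gaussianity

Could the perturbed eigenstates be Fock states of some other quasiparticles, as happens for a quadratic defect? To test this, let $\mathcal N(\alpha)$ be the minimal relative entropy of $|\alpha\rangle$ with respect to a fermionic Gaussian state.

The covariance matrix $\Gamma_{bb'}=\frac12\langle\alpha|[\gamma_b,\gamma_{b'}]|\alpha\rangle$ has eigenvalues $\pm\mu_j$ with $0\le\mu_j\le1$. It is known [15] that $\mathcal N=\sum_{j=1}^LS_2\big(\frac{1+\mu_j}2\big)$, where $S_2$ is the binary entropy. This vanishes for any free-fermion Fock state and is at most $L\ln2$.

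**Theorem 3.** *Assume (4) and $d^2L\ln L\to0$. Then*

$$\frac1L\overline{\sum_j\mu_j^2}\to0,\qquad \frac{\overline{\mathcal N}}L\to\ln2 .$$

**Proof.** Let $B$ be $c_m^\dagger c_{m'}$ or $c_mc_{m'}$, with $m$ in the bulk and $m'\ne m$. It oscillates under $H_0$ with a frequency $\omega\neq0$. At $t=\pi/|\omega|$ we have $e^{iHt}Be^{-iHt}=-U^\dagger BU$, so

$$2\langle\alpha|B|\alpha\rangle=\langle\alpha|B-U^\dagger BU|\alpha\rangle .$$

Equation (8) then gives

$$\overline{|\langle\alpha|B|\alpha\rangle|^2}\le\|U-1\|_2^2\le Cd^2/|\omega| .$$

For $c_m^\dagger c_{m'}$ the frequency obeys (2), and for $c_mc_{m'}$ it obeys $|\omega|\ge c$. In the mode basis, the mean squared norm of the row $\varphi_m$ of $\Gamma$ is therefore at most

$$\overline{\langle\alpha|Q_m|\alpha\rangle^2}+Cd^2L\ln L ,$$

which vanishes by Theorem 2. The remaining $2\eta L+O(1)$ rows $\varphi_m$ have norm at most one. The squared norms of all these rows add up to $\sum_j\mu_j^2$, and $\eta$ is arbitrary. This proves the first limit. The second follows from $S_2\big(\frac{1+\mu}2\big)\ge(1-\mu^2)\ln2$. ∎

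## VII. Conclusions

In the noncritical Ising chain, a single defect delocalizes the eigenstates in Fock space even when its amplitude is an arbitrarily high power of $1/L$. For $d=L^{-\nu}$ with $\nu>1/2$, it also erases the occupation numbers and makes the eigenstates maximally non-Gaussian to leading order. For these indicators, the decrease of the threshold reported in Ref. [5] does not stop, and it is faster than any power law.

We have not proved an exponentially small threshold, Wigner-Dyson statistics, or a correlation hole. The thermalization of extensive local charges and the XXZ and Lai-Sutherland chains also remain open.

## Appendix A: Absence of recurrences

### 1. Modes

Label single-particle components by $b$, with $j=\lceil b/2\rceil$. Let $\beta(k)=\arg(g+e^{ik})$, and let $k(y)$ solve $(L+1)k-\beta(k)=\pi Ly$. Substitution into the eigenvalue equation gives $k_m=k(m/L)$ and

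$$\varphi_m(2j)\propto\sin jk_m,\qquad \varphi_m(2j-1)\propto\sin\big(jk_m-\beta(k_m)\big),\qquad \varphi_m^-(b)=(-1)^{b+1}\varphi_m(b).$$

The function $\mathcal E(y)=\varepsilon(k(y))$ converges to $\varepsilon(\pi y)$, with all its derivatives, on compact subsets of $(0,1)$. Since $jk_m=\pi jm/L+(j/L)(\beta-k_m)$, bulk modes have the form

$$\varphi_m(b)=\frac{1+O(1/L)}{\sqrt L}\sum_\pm e^{\pm i\pi jm/L}\,v_\pm(j/L,m/L).\tag{A1}$$

The prefactor depends only on $m$. The functions $v_\pm$ depend on the parity of $b$, and their derivatives are bounded uniformly in $L$.

Let $C_J$ denote multiplication by $\cos(\pi Jj/L)$, for an integer $1\le J\le\eta L/2$. For $\xi$ supported on bulk modes,

$$\Big\|C_J\sum_m\xi_m\varphi_m-\frac12\sum_m\xi_m(\varphi_{m+J}+\varphi_{m-J})\Big\|\le C\frac JL\|\xi\| .\tag{A2}$$

Indeed, apart from the prefactor in (A1), the error consists of kernels $L^{-1/2}e^{\pm i\pi j(m\pm J)/L}v(j/L,m/L)$ with $v$ and $\partial_xv$ of order $J/L$. Write $v(x,y)=v(0,y)+\int_0^x\partial_xv$. The bound then follows because the matrix $L^{-1/2}e^{i\pi jm/L}$ has norm at most $\sqrt2$.

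Except at $j=j_0$, $R$ is multiplication by $\operatorname{sgn}\cos(\pi j/L)$. The Fourier partial sum $p_M(\theta)=\sum_{|x|\le M}r_xe^{ix\theta}$, with $r_0=0$ and $r_x=2\sin(\pi x/2)/(\pi x)$, satisfies

$$|\operatorname{sgn}\cos\theta-p_M(\theta)|\le C\min\big(1,\,|M\cos\theta|^{-1}\big).$$

Using $|\varphi_m(b)|^2\le C/L$ and (A2), we get, at fixed $M$,

$$R\varphi_m=\sum_{|x|\le M}r_x\varphi_{m+x}+O(M^{-1/2})+o(1).\tag{A3}$$

The same holds for $\varphi_m^-$. We can iterate (A3), since $\sum|r_x|\le C\ln M$. Hence a fixed number of factors $R(t_i)$ maps a bulk mode to a finite combination of nearby modes, up to an arbitrarily small error that is uniform in the times.

### 2. Wave packets

Let $\Phi$ be a real linear combination of $\mathcal E,\mathcal E',\dots,\mathcal E^{(q)}$, and let $|\Phi|$ be the norm of its coefficient vector. A *packet* is a vector

$$\psi[a,\Phi]=L^{-1/2}\sum_m i^m\,a(m/L)\,e^{i\Phi(m/L)}\varphi_m ,$$

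where $a$ is bounded in $C^1$ and supported in a fixed compact subinterval of $(0,1)$. Free evolution by $e^{-iht}$ replaces $\Phi$ by $\Phi-t\mathcal E$.

Fix $q$ and an integer $B$. For $1\le|\Phi|\le L^B$, we claim that, uniformly in real $\theta$,

$$\Big|\frac1L\sum_m a(m/L)\,e^{i\Phi(m/L)+i\theta m}\Big|\le C|\Phi|^{-\delta}.\tag{A4}$$

Let $p\ge2$ be the least integer with $\Lambda=|\Phi|L^{-p}\le L^{-1/2}$. For $g\ne1$, $\varepsilon(k)$ has branch points, so it solves no linear differential equation with constant coefficients. Its derivatives are therefore linearly independent.

By analyticity and compactness, there is an $\ell$ such that $\max_{0\le i\le\ell}|\Phi^{(p+i)}(y)|\ge c|\Phi|$ throughout the subinterval, for all large $L$. Consequently, the set where $|\Phi^{(p)}|\le\zeta|\Phi|$ consists of boundedly many intervals, of total length $O(\zeta^{1/\ell})$. We bound its contribution trivially.

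On the remaining intervals we use van der Corput's derivative test (Ref. [11], Theorems 5.9, 5.11, and 5.13). If $\zeta\Lambda\le|F^{(p)}|\le C\Lambda$ on an interval of length at most $L$, and $P=2^{p-1}$, then

$$\frac1L\Big|\sum_m e^{iF(m)}\Big|\le C\zeta^{-2}\Big(\Lambda^{1/(2P-2)}+L^{-2/P}\Lambda^{-1/(2P-2)}\Big).$$

For $p=2$, the bracket is at most $L^{-1/4}+|\Phi|^{-1/2}$. For $p\ge3$, we have $\Lambda>L^{-3/2}$, and the bracket is again bounded by a negative power of $L$. Choosing $\zeta$ to be a small negative power of $|\Phi|$, and including $a$ by partial summation, proves (A4).

Together with (A1), this gives

$$\|\psi[a,\Phi]\|_\infty\le C|\Phi|^{-\delta}.\tag{A5}$$

### 3. Action of the defect on a packet

Let $\psi=\psi[a,\Phi]$ with $u\le|\Phi|\le L^B$ and $u$ large. We show that

$$R\psi=\sum_xb_x\,\psi[a_x,\Phi_x]+O(u^{-\delta}),\qquad \sum_x|b_x|\le C\ln u ,\tag{A6}$$

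where $|\Phi_x|\le2|\Phi|$ and every $\Phi_x$ has the *same coefficient of $\mathcal E$* as $\Phi$. The idea is to replace $R$ by a square wave whose period is adapted to the spatial width of the packet.

Put $M=\lceil u^{1/(4B)}\rceil$. Let $D$ be the largest odd integer not exceeding $\max\big(1,L/(\sqrt M|\Phi|)\big)$.

*Replacing $R$.* Let $s_D=\pm\operatorname{sgn}\cos(\pi Dj/L)$, with the sign chosen so that $s_D=R$ for $|j-L/2|<L/D$, $j\ne j_0$. For $D=1$ this region is the whole chain.

For $D>1$, apply (A2) with $J=1$. Because of the factor $i^m$, the result is a discrete derivative of $ae^{i\Phi}$, so $\|C_1\psi\|\le C|\Phi|/L$. Outside the region above, $|\cos(\pi j/L)|\ge2/D$, so the norm of $\psi$ there is at most $CD|\Phi|/L\le CM^{-1/2}$. Using (A5) at $j=j_0$, we obtain in both cases

$$\|(R-s_D)\psi\|\le Cu^{-\delta}.$$

*Shifting a packet.* For $1\le x\le4M$, put $\varsigma=xD/L$. Then $\varsigma\le|\Phi|^{-1/(2B)}$. Let $\Phi_{\pm x}$ be the Taylor expansion of $\Phi(y\pm\varsigma)$ with $4B$ terms. The remainder is $O(1/|\Phi|)$ in $C^1$ and can be absorbed into the amplitude.

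By (A2), $C_{xD}\psi$ is therefore a combination of two packets with phases $\Phi_{\pm x}$, up to an error $O(\varsigma)$. The Taylor expansion leaves the coefficient of $\mathcal E$ unchanged. It also gives

$$|\Phi_{\pm x}-\Phi|\ge\frac{\varsigma|\Phi|}2\ge\frac{x}{6\sqrt M}.$$

Hence (A4) implies

$$|\langle\psi,C_{xD}\psi\rangle|\le C\min\big(1,(x/\sqrt M)^{-\delta}\big)+C\varsigma .$$

*Truncating the square wave.* With $\theta'=\theta-\pi/2$,

$$|\operatorname{sgn}\cos\theta-p_M(\theta)|^2\le\frac C{M^3}\sum_{l=1}^{2M}\frac{\sin^2l\theta'}{\sin^2\theta'} .$$

The right side is a cosine polynomial of degree at most $4M$, with coefficients $O(1/M)$. Replacing $s_D$ by $\pm p_M(\pi Dj/L)$ thus causes a squared error of at most

$$\frac CM\sum_{x=0}^{4M}|\langle\psi,C_{xD}\psi\rangle|\le Cu^{-\delta}.$$

The truncated wave is a combination of the $C_{xD}$ with total weight $O(\ln M)$. This proves (A6).

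### 4. No return

Let $f=\psi[a,0]$, and suppose that $|t_1|,\dots,|t_r|,|t'|\ge u$. Then

$$\big\|e^{-iht'}R(t_r)\cdots R(t_1)f\big\|_\infty\le Cu^{-\delta}.\tag{A7}$$

To see this, apply (A6) $r$ times. Just before the $i$th application, the coefficient of $\mathcal E$ in every packet is $-t_i$, so $|\Phi|\ge u$. At the end it is $-t'$, and (A5) applies. The accumulated factor $(C\ln u)^r$ is absorbed by decreasing $\delta$.

By complex conjugation and multiplication by $(-1)^{b+1}$, Eq. (A7) also holds for packets built with $(-i)^m$ or with $\varphi_m^-$.

Finally, let $e_b$ be a basis vector at bounded distance from the defect. Its spectral measure converges to that of the infinite chain, which has no atoms. By (A1), $e_b$ is therefore approximated to any accuracy by a sum of four such packets with $\Phi=0$. So the left side of (A7), with $f=e_b$, tends to zero as $u,L\to\infty$.

## Appendix B: Multi-time correlations

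**Proof of Lemma 1.** If $W$ has an odd number of factors $Z$, then $\tau(W)=0$ by spin-flip symmetry. Otherwise $W$ implements a rotation $O$ of the Majorana operators, with angles $\theta_j$, and

$$|\tau(W)|=\prod_j|\cos(\theta_j/2)|\le\exp\big(-\|O-1\|_{\rm HS}^2/16\big).$$

Each $Q_m$ acts as the identity plus a matrix of rank two. Removing these factors changes $\|O-1\|_{\rm HS}$ by $O(1)$. After a time shift and a cyclic permutation, we may take $O=RV$, where $V=R(t_r)\cdots R(t_1)$ and all $|t_i|\ge u$. We may assume that $u$ is large.

Fix a normalized packet $f=\psi[a,0]$ with smooth $a$, and put $f_s=e^{-ihs}f$. We consider $|s|\le\sigma=u^{\delta/2}$, with $\delta$ from (A7) reduced so that $\sigma\le L^{1/4}$.

The packet crosses the defect from left to right at $s=0$. Indeed, $\mathcal E'\le-c$, and one summation by parts in (A1) bounds its amplitude on the wrong side by $C/(|s|+|j-L/2|)$. Hence

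$$Rf_s=-\operatorname{sgn}(s)f_s+O(|s|^{-1/2}).$$

The other factors do not detect this crossing. The commutator $[h,R]$ is supported on two components. Expanding $[h,V]$ with the product rule and using (A7) gives $\|[h,V]f_s\|\le Cu^{-\delta}$. Therefore $\langle f_s,Vf_s\rangle=\langle f,Vf\rangle+O(u^{-\delta/2})$, and

$$\langle f_s,Of_s\rangle=-\operatorname{sgn}(s)\langle f,Vf\rangle+O\big(|s|^{-1/2}+u^{-\delta/2}\big).$$

For at least one sign of $s$, the real part is at most $1/2$ whenever $C\le|s|\le\sigma$. For these $s$, $\|(O-1)f_s\|^2\ge1$.

For frequencies separated by $\Delta$, one has $\int_{-\sigma}^\sigma|\sum x_me^{is\varepsilon_m}|^2ds\le(2\sigma+2\pi/\Delta)\sum|x_m|^2$ [16]. With (2), this gives $\int_{-\sigma}^\sigma|f_s\rangle\langle f_s|\,ds\le C$. Thus $\|O-1\|_{\rm HS}^2\ge c\sigma$, which proves the lemma. ∎

**Proof of Lemma 2.** Number the pairs by the positions of their left members. Write each left member as $B_iZ(t_i)$, where $B_i=Z(t_i+s_i)Z(t_i)$.

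The operator $Z(s_i)Z$ is even under spin flip. By the Lieb–Robinson bound [17], it is approximated in norm, uniformly in $L$, by an even polynomial in a bounded number of $\gamma_b$ near the defect.

Moving the $B_i$ to the left gives $W=B_1'B_2'\cdots W_0$. Here $B_i'$ is unitarily conjugate to $B_i$, so $\tau(B_i')\to G(s_i)$. It is approximated by a polynomial in the operators $\gamma(O_ie^{iht_i}e_b)$, where $O_i$ is the rotation implemented by the part of $W_0$ to the left of pair $i$.

By the remark after (A3), every vector of the form (product of rotations)$\,e^{iht}e_b$ is asymptotically orthogonal to every bulk mode. The factors $Q_m$ can thus be dropped from $O_i$.

For $i<i'$, the product $O_i^{-1}O_{i'}$ contains no factor $R(t_{i'})$. Equation (A7) for $e_b$, with the time origin at $t_{i'}$, shows that the vectors belonging to $B_i'$ and $B_{i'}'$ are asymptotically orthogonal.

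It remains to treat $W_0$. Move its factors $Q_m$ to the left. The factors $Z$ then cancel, because the pairs do not cross. So $W_0$ is a polynomial in finitely many rotated bulk modes, and these are asymptotically orthogonal to the vectors of every $B_i'$.

Wick's theorem now gives $\tau(W)=\tau(W_0)\prod_i\tau(B_i')+o(1)$. ∎

## Appendix C: Block propagators

We prove (8) with the dyadic argument of Ref. [12]. For every fixed even $p$, Eq. (5) gives

$$\|X_I\|_p\le C\lambda^{1/2},\qquad\|X_I'\|_p\le C\lambda .$$

Since $X_I'+X_I'^\dagger=X_I^2$, the operator $V_I=\exp(X_I+X_I'-X_I^2/2)$ is unitary. Hölder's inequality and the bound $|e^{ix}-1-ix+x^2/2|\le|x|^3/6$ give

$$\|V_I-M_I\|_p\le C\lambda^{3/2}.$$

Split $I$ into an earlier half 1 and a later half 2. Then

$$M_2M_1-M_I=X_2X_1'+X_2'X_1+X_2'X_1' ,$$

so Hölder's inequality gives $\|V_2V_1-V_I\|_2\le C\lambda^{3/2}$.

By unitarity, the ordered products of the $V$'s over the dyadic partitions of levels $l$ and $l+1$ differ by at most $C2^l(\lambda/2^l)^{3/2}$ in the 2-norm. At fixed $L$, these products converge to $U_I$. Summing over $l$ gives $\|U_I-V_I\|_2\le C\lambda^{3/2}$, and both bounds in (8) follow. ∎

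## Appendix D: Decay rate

The infinite-temperature function $G$ is known in closed form [18]. Let $\mathsf K$ and $\mathsf E$ be the complete elliptic integrals of modulus $k=\min(g,1/g)$, and let $\theta_i$ be the associated Jacobi theta functions. Define

$$\Theta_i(u)=e^{-(1-\mathsf E/\mathsf K)u^2/2}\,\frac{\theta_i(\pi u/2\mathsf K)}{\theta_i(0)} .$$

Then $G(t)=\Theta_3(2t)$ for $g<1$, and $G(t)=\Theta_2(2gt)$ for $g>1$.

This can be checked with Perk's equations, Eq. (37) of Ref. [19]. At infinite temperature, correlations between different sites vanish [18], and the equations reduce to

$$(\ln G)''=-4g^2(G_*/G)^2,\qquad(\ln G_*)''=-4(G/G_*)^2 ,$$

where $G_*$ belongs to the dual chain. Both functions start at 1 with zero slope. The equations are solved by the identities $(\ln\Theta_3)''=-k^2(\Theta_2/\Theta_3)^2$ and $(\ln\Theta_2)''=-(\Theta_3/\Theta_2)^2$.

Both theta functions are sums of cosines with positive coefficients, and $\mathsf E<\mathsf K$. The Fourier transform of $G$ is therefore a sum of positive Gaussians. In particular, $\rho>0$.
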